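\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Mean curvature flow as the limit of manifold blurred mean shift on point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{blurred mean shift, manifold denoising, random geometric graphs, mean curvature flow}

\begin{document}

\begin{abstract}
Manifold blurred mean shift denoises a point cloud by repeatedly moving each point towards the mean of its $\veps$-neighbors, in the directions that a local principal component analysis identifies as normal. We prove that, for data sampled near a closed $d$-dimensional submanifold of $\R^D$, the iterates converge to mean curvature flow for as long as the flow is smooth and embedded. The result holds in every dimension and codimension, for non-uniform sampling densities, and with an explicit rate. For $n$ independent samples it requires only $n\veps^d\gg\log^3 n$, which is within logarithmic factors of the connectivity threshold. It also allows arbitrary perturbations of the data of size $o(\veps/\log(1/\veps))$.
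\end{abstract}

\maketitle

\section{Introduction}

This paper lies between two subjects: the large sample analysis of learning algorithms built on proximity graphs, and the approximation of geometric evolution equations. Its goal is to identify the continuum limit of an algorithm in which the point cloud itself moves, so that the graph is rebuilt at every iteration.

Most consistency theorems in graph based learning concern minimizers of an energy. In \cite{GT}, Garc\'ia Trillos proposed to develop a corresponding theory for evolutions. He proved that discrete Wasserstein spaces on geometric graphs converge, and asked whether evolution equations on these graphs, and ultimately iterative learning algorithms, are consistent as well. His examples were mean shift and its blurred variants. Discrete transport on random graphs has since been homogenized in \cite{GK}, and gradient flows on meshes were treated in \cite{FMP}. Consistency is also known for some algorithms that run on a \emph{fixed} cloud, such as ordinary mean shift \cite{AMP,AQ} and the MBO scheme \cite{LL}. For blurred algorithms, the analyses in \cite{Chen,YT} keep the bandwidth fixed and do not lead to a PDE.

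When the data lie near a submanifold, the expected PDE goes back at least to Hein and Maier \cite{HM}. Formally, local averaging moves the data by the mean curvature vector plus a tangential drift up the gradient of the density. The drift is a backward diffusion, and it is linearly unstable at the scale of the bandwidth (see \cite{GPY}). In practice it is removed by local principal component analysis. The resulting method is the manifold blurring mean shift of Wang and Carreira-Perpi\~n\'an \cite{WC}, and also the scale space of Digne, Morel, Mehdi Souzani and Lartigue \cite{DMSL}. It is shown in \cite{DMSL,DM} that \emph{one} step, applied to a smooth surface, is consistent with motion by mean curvature. This leaves three questions.
\begin{enumerate}
\item Do the iterates follow mean curvature flow during the order $\veps^{-2}$ steps needed to produce a visible motion?
\item How few neighbors per point are enough?
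\item How much noise can be tolerated, and is the noise actually removed?
\end{enumerate}
We answer the first question affirmatively. We also show that a polylogarithmic number of neighbors suffices, and that noise almost as large as the bandwidth is tolerated and removed.

To our knowledge no convergence theorem was available for this algorithm. The closest works are those of Buet and Rumpf \cite{BR}, who prove consistency and barrier properties for related point cloud schemes, and of Buet, Leonardi, Masnou and Sagueni \cite{BLMS}, who obtain Brakke-type flows from a different scheme based on a regularized first variation. Convergent finite element methods \cite{KLL,BL} start from a regular mesh.

There are two difficulties. First, the points are no longer independent after one step, and nothing resamples or redistributes them. Second, normal and tangential errors feed each other. A normal error of size $a$ may tilt the estimated planes by $a/\veps$ and so displace points tangentially. A tangential error of size $a$ may change the local covariance, and with it the normal speed, by $a/\veps$. A direct Gronwall argument therefore loses a factor $e^{C/\veps}$. We avoid this loss by proving regularity at the scale $\veps$. Every $k$ steps, with $k$ large but fixed, the averaged part of the normal error is transferred to a solution of the heat equation, and what remains contracts. Tangential errors are measured through squared distances between neighbors, where they only enter multiplied by the curvature.

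Some ingredients are borrowed. Measuring errors by projection onto the exact flow is central in \cite{BL}, and identities such as \eqref{eq:ambient} below underlie \cite{AS}. The weights in Lemma \ref{lem:step} are those of local linear regression \cite{Fan}. The use of mixing to obtain regularity on a data cloud is in the spirit of \cite{CGL}.

\subsection{Outline}
Sections \ref{sec:mcf}--\ref{sec:sampling} introduce the flow, the algorithm and the sampling assumption. The main results are in section \ref{sec:main}. In section \ref{sec:prelim} we formulate a set of a priori bounds and derive their consequences. In section \ref{sec:proof} we show that these bounds propagate in time, and we deduce the theorem.

\subsection{Mean curvature flow}\label{sec:mcf}
Let $\M\subset\R^D$ be a smooth, closed, connected submanifold of dimension $d$, where $1\le d<D$. We fix a smooth family of embeddings $F_s=F(\cdot,s):\M\to\R^D$, $s\in[0,S]$, such that
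\[ F(p,0)=p,\qquad \partial_sF(p,s)=H(F(p,s),s). \]
Here $H(\cdot,s)$ is the mean curvature vector of $\M_s:=F_s(\M)$. For hypersurfaces, $S$ can be any time before the first singularity. In higher codimension embeddedness is an assumption.

Let $P(y,s)$ be the orthogonal projection onto $T_y\M_s$, and let $\Pi(x,s)$ be the point of $\M_s$ nearest to $x$. The map $\Pi$ is smooth on a fixed tubular neighborhood $\mathcal U$ of the space-time track of the flow. For smooth $\phi$ on $\mathcal U$ we have $\Delta_{\M_s}\phi=P:\nabla^2\phi+H\cdot\nabla\phi$. Thus, if $d/ds$ denotes differentiation along $s\mapsto F(p,s)$,
\begin{equation}\label{eq:ambient}
\Big(\frac{d}{ds}-\Delta_{\M_s}\Big)\phi=\partial_s\phi-P:\nabla^2\phi\qquad\text{on }\M_s.
\end{equation}
We say that $v$ solves the \emph{heat equation} if $(d/ds-\Delta_{\M_s})v=0$. The position vector is a solution. The standard estimates for linear parabolic equations with smooth coefficients on a closed manifold state that the solution with datum $f$ at time $s'$ satisfies
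\begin{equation}\label{eq:heat}
\|\nabla^qv(\cdot,s)\|_\infty\le C\min\big\{(s-s')^{-q/2}\|f\|_\infty,\ \|f\|_{C^q}\big\},\qquad 0\le q\le4,\quad s'<s\le S.
\end{equation}

\subsection{The algorithm}
Let $\eta,\tilde\eta:[0,\infty)\to[0,\infty)$ be non-increasing, positive near $0$, and zero on $(1,\infty)$. Given points $x_1^t,\dots,x_n^t\in\R^D$ and a bandwidth $\veps=\veps_n$, set
\[ a_{ij}:=\frac{\eta(|x_j^t-x_i^t|/\veps)}{\sum_l\eta(|x_l^t-x_i^t|/\veps)},\qquad \bar x_i:=\sum_ja_{ij}x_j^t,\qquad \Gamma_i:=\sum_ja_{ij}(x_j^t-\bar x_i)^{\otimes2}. \]
Define $\tilde a_{ij}$ and $\tilde\Gamma_i$ in the same way from $\tilde\eta$. Let $\hat P_i^t$ be the orthogonal projection onto the span of $d$ leading eigenvectors of $\tilde\Gamma_i$. One iteration is
\begin{equation}\label{eq:alg}
x_i^{t+1}:=x_i^t+h_i^t,\qquad h_i^t:=(I-\hat P_i^t)(\bar x_i-x_i^t).
\end{equation}
If $\eta=\tilde\eta$, each point is simply projected onto the regression plane of its neighbors. One iteration will correspond to the time step
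\[ \tau=\tau_n:=\frac{\veps^2}{2d}\,\frac{\int_{\R^d}|z|^2\eta(|z|)\,dz}{\int_{\R^d}\eta(|z|)\,dz}. \]
For the indicator kernel used in \cite{GT}, $\tau=\veps^2/(2(d+2))$.

\subsection{Sampling}\label{sec:sampling}
Let $\nu$ be a probability measure on $\M$ with a positive Lipschitz density $\rho$. For each $n$ we are given points $p_1,\dots,p_n\in\M$, and we assume that $\veps_n\to0$.

\begin{definition}\label{def:regular}
The points are \emph{regular with accuracy} $e_n\ge\veps_n$ if for every $R\ge1$ there is a constant $C_R$ such that, for all large $n$,
\begin{equation}\label{eq:sampling}
\Bigg|\frac1{n\veps^d}\sum_{j:\,|p_j-p|\le R\veps}(\varphi\mathbf 1_E)\Big(\frac{P(p,0)(p_j-p)}{\veps}\Big)-\rho(p)\int_E\varphi\Bigg|\le C_R\,e_n .
\end{equation}
This is required for every $p\in\M$, every solid ellipsoid $E\subset T_p\M\cap B(0,R/2)$, and every product $\varphi$ of at most three linear forms of norm at most one.
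\end{definition}

\begin{proposition}\label{prop:sampling}
\begin{enumerate}
\item Let $\delta_n\le\veps_n$ be the $\infty$-transport distance between $\nu$ and the empirical measure of the $p_j$. Then the points are regular with accuracy $\veps_n+\delta_n/\veps_n$.
\item If the $p_j$ are independent with law $\nu$ and $n\veps_n^d\ge\log n$, then with probability one they are regular with accuracy $\veps_n+\sqrt{\log n/(n\veps_n^d)}$.
\end{enumerate}
\end{proposition}

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p_1,\dots,p_n$ be regular with accuracy $e_n$, and run \eqref{eq:alg} from any points with $|x_i^0-p_i|\le\sigma_n$. Assume that $\veps_n\to0$ and that
\[ b_n:=e_n+\frac{\sigma_n}{\veps_n}\qquad\text{satisfies}\qquad b_n\log\frac1{\veps_n}\to0 . \]
Then there is a constant $C$ such that the following hold for all large $n$, all $i$, and all $t\ge0$ with $s:=t\tau_n\le S$.
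\begin{enumerate}
\item (Convergence) The points and the estimated tangent planes follow the flow:
\[ |x_i^t-F(p_i,s)|+\big\|\hat P_i^t-P(F(p_i,s),s)\big\|\le Cb_n . \]
\item (Denoising) Let $\omega_n(t):=b_n+\sigma_n\veps_n^{-2}(1+t)^{-1}$. The cloud at time $t$ lies within distance $C\veps_n^2\omega_n(t)$ of an embedded $d$-dimensional submanifold whose second fundamental form is bounded by $C(1+\omega_n(t)\log(1/\veps_n))$. Moreover,
\[ \Big|\frac{x_i^{t+1}-x_i^t}{\tau_n}-H(F(p_i,s),s)\Big|\le C\omega_n(t)\log\frac1{\veps_n}. \]
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:sampling}, this gives the following statement for random data.

\begin{corollary}
Let $p_1,p_2,\dots$ be independent with law $\nu$, and suppose that
\[ \veps_n\to0,\qquad \frac{n\veps_n^d}{\log^3n}\to\infty,\qquad \frac{\sigma_n}{\veps_n}\log\frac1{\veps_n}\to0 . \]
With probability one, for all large $n$ and all initial data with $|x_i^0-p_i|\le\sigma_n$,
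\[ \max_{t\tau_n\le S}\ \max_i\,|x_i^t-F(p_i,t\tau_n)|\le C\Bigg(\veps_n+\sqrt{\frac{\log n}{n\veps_n^d}}+\frac{\sigma_n}{\veps_n}\Bigg). \]
\end{corollary}

\begin{remark}
The limit does not depend on $\rho$, although the algorithm does not correct for the density. The perturbations may depend on the sample in any way. For every point to have a neighbor, $n\veps^d$ must be at least a multiple of $\log n$, so the scaling is optimal up to a factor $\log^2n$. For deterministic clouds the condition on $\delta_n$ is $\delta_n\log(1/\veps_n)/\veps_n\to0$, one logarithm more than in \cite{GT}.
\end{remark}

\begin{remark}
The theorem makes no claim beyond the first singularity, nor about the iteration without the projection $I-\hat P_i$. It addresses the algorithmic question of \cite{GT} directly and does not use discrete transport metrics.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

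\subsection{A priori bounds}
We drop the index $n$ and write $L:=\log(1/\veps)$. The proof uses four parameters: $\Lambda\ge2$, an integer $k\ge2$, $K_0\ge1$ and $K\ge1$. They will be chosen in this order. Put
\[ R:=20k\sqrt\Lambda,\qquad \ell:=\sqrt{k\tau},\qquad \beta(s):=be^{K^2s},\qquad \theta_m:=K\ell^2\beta(m\ell^2)+\frac{\sigma}{1+m}. \]
The iterations are grouped in blocks of length $k$. When a time $t$ with $t\tau\le S$ is understood, we omit the superscript $t$ and write
\[ s=t\tau,\qquad m=\lfloor t/k\rfloor,\qquad \beta=\beta(s),\qquad \theta=\theta_m,\qquad \omega=\omega(t)=\theta/\veps^2 . \]

The dependence of the constants matters. The letter $C$ denotes constants that depend only on $F,\rho,\eta,\tilde\eta$. Constants denoted by $C_*$, and those implicit in $O(\cdot)$, may also depend on $\Lambda,k,K_0$ and $C_R$, \emph{but never on $K$}. The symbol $o(1)$ refers to $n\to\infty$ with all parameters fixed, and is uniform in $i$ and $t$. We always take $n$ large, depending on the parameters.

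Since $\sigma\le\veps b$ and $\veps\le b$, we have
\begin{equation}\label{eq:basic}
\veps\le\beta\le C\omega,\qquad \veps\omega\le2\beta,\qquad L\beta=o(1).
\end{equation}
Summing the two terms of $\theta_m$ separately, with $\log(2+m)\le CL$, gives $\sum_{t'\le t}\tau\omega(t')\le C_*(\beta/K+K\tau\beta+\sigma L)$ and $\sum_{t'\le t}\tau\omega(t')^2\le C_*K^2\beta^2$. Hence
\begin{equation}\label{eq:sums}
\sum_{t'\le t}\tau\omega(t')\le \frac{C_*\beta}{K}+o(\beta),\qquad L\sum_{t'\le t}\tau\omega(t')^2=o(\beta).
\end{equation}

At the end of block $\mu$ we will construct a smooth function $f_\mu:\M_{(\mu+1)\ell^2}\to\R^D$ with
\begin{equation}\label{eq:kick}
\|\nabla^qf_\mu\|_\infty\le C_1\theta_\mu\ell^{-q},\qquad 0\le q\le4 .
\end{equation}
Here $C_1$ is the constant of Lemma \ref{lem:mixing}, which depends only on $F$ and $\eta$. During block $m$, that is, for times in $[m\ell^2,(m+1)\ell^2]\cap[0,S]$, we let $v$ be the sum of the solutions of the heat equation issued from $f_0,\dots,f_{m-1}$. In block $0$ we have $v=0$. We decompose
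\begin{equation}\label{eq:decomp}
x_j=y_j+v(y_j,s)+r_j,\qquad y_j:=\Pi(x_j,s).
\end{equation}
Finally, for each $i$ let $N_i:=\{j:|p_j-p_i|\le R\veps\}$. When $i$ is understood, let $\zeta_j:=P(p_i,0)(p_j-p_i)/\veps$.

\begin{definition}
The cloud is \emph{admissible} at time $t$ if $f_0,\dots,f_{m-1}$ satisfy \eqref{eq:kick}, all $(x_j,s)$ belong to $\mathcal U$, and the following hold.
\begin{enumerate}
\item[(A1)] $|r_j|\le2\theta$ for all $j$, and $|r_j|\le\theta$ if $t=mk$.
\item[(A2)] For all $j,l$,
\[ \Lambda^{-1}\le\frac{|x_j-x_l|^2+\veps^2}{|p_j-p_l|^2+\veps^2}\le\Lambda . \]
\item[(A3)] For every $i$ there is a quadratic form $g_i$ on $T_{p_i}\M$, with eigenvalues in $[\Lambda^{-1},\Lambda]$, such that
\[ \big||x_j-x_l|^2-\veps^2g_i(\zeta_j-\zeta_l)\big|\le K_0\beta\veps^2\qquad\text{for all }j,l\in N_i . \]
\end{enumerate}
\end{definition}

\subsection{Smoothing step in the continuous setting}

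\begin{lemma}\label{lem:v}
Under \eqref{eq:kick}, throughout block $m$,
\[ |v|+|\nabla v|+\veps|\nabla^2v|\le C\beta,\qquad |\nabla^2v|\le CL\theta\ell^{-2},\qquad |\nabla^3v|+\ell|\nabla^4v|\le C\theta\ell^{-3}. \]
\end{lemma}

\begin{proof}
By \eqref{eq:heat} and \eqref{eq:kick},
\[ |\nabla^qv|\le C\ell^{-q}\sum_{\mu<m}\theta_\mu(m-\mu)^{-q/2}. \]
The first term of $\theta_\mu$ contributes at most $CK\beta\ell^{2-q}\sum_{j=1}^me^{-K^2\ell^2j}j^{-q/2}$. For $q=0$, $q=1$, $q=2$ and $q\ge3$ this is bounded, respectively, by
\[ C\beta/K,\qquad C\beta,\qquad CKL\beta,\qquad CK\beta\ell^{2-q}. \]
The second term contributes $C\sigma\ell^{-q}\sum_{\mu<m}(1+\mu)^{-1}(m-\mu)^{-q/2}$. In the same four cases this sum is at most
\[ CL,\qquad C,\qquad C\frac{\log(2+m)}{1+m},\qquad \frac{C}{1+m}. \]
The lemma follows from $\sigma\le\veps b$, $\veps\le C\ell$ and $K\veps L=o(1)$.
\end{proof}

Set $\kappa:=1+\|\nabla^2v(\cdot,s)\|_\infty$. Lemma \ref{lem:v} and \eqref{eq:basic} give
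\begin{equation}\label{eq:kappa}
\kappa\le1+CL\omega,\qquad \veps\kappa\le C\beta,\qquad \beta\kappa\le C\omega,\qquad \veps\kappa^2\le C\omega .
\end{equation}

\subsection{Local structure of an admissible cloud}
In this subsection and the next, the cloud is admissible at time $t$. In particular $|x_j-y_j|\le C\beta$.

The map $\Xi(y):=y+v(y,s)$ is $C^1$-close to the inclusion, so it embeds $\M_s$ as a submanifold $\Sigma$. Let $T_i$ be the tangent space of $\Sigma$ at $\Xi(y_i)$. Let $P_i$ be the projection onto $T_i$, and $Q_i:=I-P_i$. Let $B_i$ be the second fundamental form there, extended to $\R^D$ by composition with $P_i$, and let $H_i:=\tr B_i$. The second fundamental form of $\Sigma$ is everywhere bounded by $C\kappa$, and
\begin{equation}\label{eq:sigma}
\|P_i-P(y_i,s)\|\le C\beta,\qquad |H_i-H(y_i,s)|\le CL\omega .
\end{equation}

\begin{lemma}\label{lem:surface}
Write $\xi_j:=x_j-x_i$. For all $j$,
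\begin{equation}\label{eq:global}
|Q_i\xi_j|\le C\kappa|\xi_j|^2+C\omega\veps^2 .
\end{equation}
If $|\xi_j|=O(\veps)$, then
\begin{equation}\label{eq:local}
Q_i\xi_j=\tfrac12B_i(\xi_j,\xi_j)+O(\omega\veps^2),\qquad B_j=B_i+O(\omega).
\end{equation}
\end{lemma}

\begin{proof}
We have $\xi_j=\Xi(y_j)-\Xi(y_i)+r_j-r_i$ and $|r_j-r_i|\le4\omega\veps^2$. Therefore $|y_j-y_i|\le2|\xi_j|+8\theta$. Intrinsic and Euclidean distances on $\M_s$ are comparable, so Taylor's formula along a geodesic gives $|Q_i(\Xi(y_j)-\Xi(y_i))|\le C\kappa|y_j-y_i|^2$. Since $\kappa\theta=o(1)$, this proves \eqref{eq:global}.

By Lemma \ref{lem:v}, the third derivatives of $\Xi$ are bounded by $C\omega/\veps$. Near $\Xi(y_i)$, the manifold $\Sigma$ is therefore a graph over $T_i$ with third derivatives bounded by $C(\omega/\veps+\kappa^2)\le C\omega/\veps$. The covariant derivative of the second fundamental form obeys the same bound, and the tangent planes turn by $O(\veps\kappa)$ over a distance $O(\veps)$. This gives \eqref{eq:local}.
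\end{proof}

The next lemma says that near each point the cloud is still an affine image of the original sample. It replaces the independence that is lost after the first step.

\begin{lemma}\label{lem:affine}
For every $i$ there is a linear map $A:T_{p_i}\M\to T_i$ such that
\begin{equation}\label{eq:affine}
A^\top A=g_i+O(\beta),\qquad \xi_j=\veps A\zeta_j+O(\beta\veps)\quad\text{for } j\in N_i .
\end{equation}
Consequently,
\begin{equation}\label{eq:moments}
\sum_ja_{ij}\xi_j=O(\beta\veps),\qquad \sum_ja_{ij}\xi_j^{\otimes2}=2\tau P_i+O(\beta\veps^2),\qquad \sum_ja_{ij}\xi_j^{\otimes3}=O(\beta\veps^3).
\end{equation}
The same holds for $\tilde a_{ij}$, with $\tau$ replaced by its analogue $\tilde\tau$ for $\tilde\eta$.
\end{lemma}

\begin{proof}
For $j\in N_i$ we have $|\xi_j|=O(\veps)$ by (A2). Hence $|Q_i\xi_j|=O(\beta\veps)$ by \eqref{eq:global}, \eqref{eq:basic} and \eqref{eq:kappa}. Polarizing (A3) yields
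\[ P_i\xi_j\cdot P_i\xi_l=\veps^2g_i(\zeta_j,\zeta_l)+O(\beta\veps^2),\qquad j,l\in N_i . \]
By \eqref{eq:sampling} there are $j_1,\dots,j_d\in N_i$ such that $\zeta_{j_1},\dots,\zeta_{j_d}$ is within $o(1)$ of an orthonormal basis. Define $A$ by $\veps A\zeta_{j_a}=P_i\xi_{j_a}$. Then $A^\top A=g_i+O(\beta)$, so $A$ and $A^{-1}$ are $O(1)$. The inner product of $P_i\xi_j-\veps A\zeta_j\in T_i$ with each $A\zeta_{j_a}$ is $O(\beta\veps)$. This proves \eqref{eq:affine}.

By (A2), every $j$ with $|\xi_j|\le4k\veps$ belongs to $N_i$. For $0<u\le1$, the conditions $|\xi_j|\le u\veps$ and $|A\zeta_j|\le u$ can disagree only if $|A\zeta_j|=u+O(\beta)$. By \eqref{eq:sampling}, applied to two concentric ellipsoids, this happens for $O(\beta n\veps^d)$ indices. Up to the choice of strict or weak inequality, which is covered by the same count, $\eta$ is a finite positive mixture of the functions $\mathbf 1_{[0,u]}$. Thus \eqref{eq:sampling} gives, for every monomial $\varphi$ of degree at most three,
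\[ \frac1{n\veps^d}\sum_j\eta\Big(\frac{|\xi_j|}{\veps}\Big)\varphi\Big(\frac{\xi_j}{\veps}\Big)=\frac{\rho(p_i)}{|\det A|}\int_{T_i}\eta(|z|)\varphi(z)\,dz+O(\beta). \]
Dividing by the case $\varphi=1$ and using radial symmetry, we obtain \eqref{eq:moments}.
\end{proof}

\begin{remark}\label{rem:weak}
We also need a qualitative consequence. Put $z_j:=\xi_j/\veps$ and $c:=|\det A|/(\rho(p_i)n\veps^d)$, and rotate so that $T_i=\R^d$. Along any sequence of choices of $(t,i)$ with $n\to\infty$,
\begin{equation}\label{eq:weak}
c\sum_j\delta_{z_j}\rightharpoonup\text{Lebesgue measure on }\R^d\qquad\text{in the open ball of radius }4k.
\end{equation}
Indeed, \eqref{eq:affine} and \eqref{eq:sampling} give convergence of the mass of every smaller ball. The same is true with $(y_j-y_i)/\veps$ in place of $z_j$, because \eqref{eq:decomp} gives $|y_j-y_i-\xi_j|\le C\beta|y_j-y_i|+o(\veps)$.

In particular, every point of $\M_s$ within $2\veps$ of some $y_i$ is within $o(\veps)$ of some $y_j$. The set of points of $\M_s$ within $\veps$ of $\{y_j\}$ is therefore both open and closed. Hence every point of $\M_s$ is within $o(\veps)$ of some $y_j$.
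\end{remark}

\subsection{One iteration as an average}
A prime denotes a quantity at time $t+1$.

\begin{lemma}\label{lem:step}
For every $i$,
\begin{equation}\label{eq:step}
\|\hat P_i-P_i\|=O(\omega\veps),\qquad h_i=\tau H_i+O(\omega\veps^2),\qquad |h_i|=O(\beta\veps).
\end{equation}
Moreover, there are weights $w_{ij}=(1+O(\beta))a_{ij}\ge0$ with $\sum_jw_{ij}=1$ and
\begin{equation}\label{eq:weights}
\sum_jw_{ij}(x_j-x_i')=O(\beta\theta),\qquad \sum_jw_{ij}(x_j-x_i')^{\otimes2}=2\tau P_i+O(\beta\veps^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:local}, \eqref{eq:moments} and \eqref{eq:kappa},
\[ P_i\Gamma_iP_i=2\tau P_i+O(\beta\veps^2),\qquad Q_i\Gamma_iP_i=O(\kappa\beta\veps^3+\omega\veps^3)=O(\omega\veps^3),\qquad Q_i\Gamma_iQ_i=o(\veps^2). \]
The same holds for $\tilde\Gamma_i$, with $\tilde\tau$. So $\tilde\Gamma_i$ has a gap of order $\veps^2$ after its $d$-th eigenvalue, and an off-diagonal block of size $O(\omega\veps^3)$. The standard perturbation bound for spectral projections gives the first claim.

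Since $|\bar x_i-x_i|=O(\beta\veps)$, we get the third claim, as well as
\begin{equation}\label{eq:hQ}
h_i=Q_i(\bar x_i-x_i)+O(\beta\theta).
\end{equation}
By \eqref{eq:local} and \eqref{eq:moments}, $Q_i(\bar x_i-x_i)=\tau H_i+O(\kappa\beta\veps^2+\omega\veps^2)$. This is the second claim.

Let $u\in T_i$ solve $P_i\Gamma_iu=P_i(x_i-\bar x_i)$, so that $|u|=O(\beta/\veps)$. Define
\[ w_{ij}:=a_{ij}\big(1+u\cdot(x_j-\bar x_i)\big). \]
These weights sum to one, and
\[ \sum_jw_{ij}x_j=\bar x_i+\Gamma_iu=x_i+Q_i(\bar x_i-x_i)+Q_i\Gamma_iu . \]
The last term is $O(\beta\theta)$, so \eqref{eq:hQ} gives the first part of \eqref{eq:weights}. The second part follows from \eqref{eq:moments}, $w_{ij}=(1+O(\beta))a_{ij}$ and $|h_i|=O(\beta\veps)$.
\end{proof}

\begin{lemma}\label{lem:remainder}
Suppose that $s':=s+\tau\le S$. Define $r_i'$ by \eqref{eq:decomp} at time $t+1$, using the function $v$ of block $m$. Then
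\[ \Big|r_i'-\sum_jw_{ij}r_j\Big|\le\Big(\frac{C_*}{Kk}+\frac{C}{k^{3/2}}+o(1)\Big)\theta . \]
\end{lemma}

\begin{proof}
The point $x_i'$ is within $C\beta$ of $y_i$, so $y_i'$ is defined. The restriction of $\Pi$ to $\M_s$ is the position vector. Hence, by \eqref{eq:ambient}, $P:\nabla^2\Pi-\partial_s\Pi$ vanishes at $(y_i,s)$. Expanding $\Pi(x_j,s)$ about $(x_i',s')$ and using \eqref{eq:weights} and \eqref{eq:sigma}, we find
\begin{equation}\label{eq:ymean}
\sum_jw_{ij}(y_j-y_i')=\tau\big(P_i:\nabla^2\Pi-\partial_s\Pi\big)(x_i',s')+O(\beta\tau+\beta\theta)=O(\beta\tau+\beta\theta).
\end{equation}
Also, $y_j-y_i'=\nabla\Pi(x_i',s')(x_j-x_i')+O(\veps^2)$ and $\nabla\Pi(x_i',s')=P(y_i',s')+O(\beta)$. Thus $|y_j-y_i'|\le2\veps$ whenever $w_{ij}>0$, and
\begin{equation}\label{eq:ycov}
\sum_jw_{ij}(y_j-y_i')^{\otimes2}=2\tau P(y_i',s')+O(\beta\tau).
\end{equation}

Now let $V(x,s):=v(\Pi(x,s),s)$ and expand $V(y_j,s)$ about $(y_i',s')$. The main term $\tau(P:\nabla^2V-\partial_sV)(y_i',s')$ is zero, by \eqref{eq:ambient} and the heat equation. Using \eqref{eq:ymean} and \eqref{eq:ycov},
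\begin{align*}
\Big|\sum_jw_{ij}v(y_j,s)-v(y_i',s')\Big|
&\le C_*\beta(\tau+\theta)\|\nabla V\|_\infty+C_*\beta\tau\|\nabla^2V\|_\infty\\
&\quad+C\tau\big(\veps\|\nabla^3V\|_\infty+\veps\|\nabla\partial_sV\|_\infty+\veps^2\|\partial_s^2V\|_\infty\big),
\end{align*}
with norms taken over block $m$. The constant in the second line is independent of $k$, because it only uses $|y_j-y_i'|\le2\veps$.

By Lemma \ref{lem:v} and $L\beta=o(1)$, the first line is $o(\theta)$. The heat equation converts each time derivative of $v$ into two space derivatives. Lemma \ref{lem:v} therefore bounds the second line by
\[ C\tau(\beta+\veps\theta\ell^{-3})\le C\tau\beta+Ck^{-3/2}\theta . \]
We combine this with \eqref{eq:weights} and \eqref{eq:ymean} in the decomposition \eqref{eq:decomp}. Since $\beta\theta=o(\theta)$ and $\beta\tau\le2\theta/(Kk)$, the lemma follows.
\end{proof}

\subsection{Smoothing step in the discrete setting}
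After a full block, the averaged remainder is close to a function that is smooth at the scale $\ell$.

\begin{lemma}\label{lem:mixing}
There are a constant $C_1$ and numbers $\gamma_k\to0$, depending only on $F$ and $\eta$, with the following property. Let $t_0=mk$ and $t_1=t_0+k$, with $t_1\tau\le S$. Suppose that the cloud is admissible at times $t_0,\dots,t_1-1$, and let $W:=w^{t_1-1}\cdots w^{t_0}$ be the product of the matrices of Lemma \ref{lem:step}. Then there is a function $f_m$ satisfying \eqref{eq:kick} and
\[ \Big|\sum_jW_{ij}r_j^{t_0}-f_m(y_i^{t_1})\Big|\le(\gamma_k+o(1))\theta_m\qquad\text{for all }i. \]
\end{lemma}

\begin{proof}
By \eqref{eq:step}, the points $x_j$ and $y_j$ move by $o(\veps)$ during the block, and so does $\M_s$. Fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Set
\[ G(x):=\chi\Big(\frac{|x|}{k\veps}\Big)e^{-|x|^2/(4\ell^2)},\qquad f_m(y):=\frac{\sum_jG(y-y_j^{t_0})\,r_j^{t_0}}{\sum_jG(y-y_j^{t_0})},\qquad y\in\M_{t_1\tau}. \]
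For $q\le4$ we have
\[ |\nabla^qG(x)|\le C\ell^{-q}(1+|x|/\ell)^4e^{-|x|^2/(4\ell^2)}\mathbf 1_{\{|x|\le k\veps\}}. \]
By Remark \ref{rem:weak}, each $y\in\M_{t_1\tau}$ is within $o(\veps)$ of some $y_i^{t_0}$, and ratios of sums around it converge to ratios of integrals over $\R^d$. Hence, for large $n$,
\[ \sum_j|\nabla^qG(y-y_j^{t_0})|\le C\ell^{-q}\sum_jG(y-y_j^{t_0}), \]
with a positive right-hand side and with $C$ independent of all parameters. As $|r_j^{t_0}|\le\theta_m$, the quotient rule gives \eqref{eq:kick}.

Fix $i$ and use the notation of Remark \ref{rem:weak} at time $t_0$. Let $\bar\eta$ be the probability density on $\R^d$ proportional to $\eta(|z|)$. Radial functions on $\R^d$ are extended radially to $\R^D$. The function $\bar\eta$ is bounded and almost everywhere continuous. Thus \eqref{eq:weak} and $w_{jl}=(1+o(1))a_{jl}$ imply
\[ \sum_l\big|w^t_{jl}-c\,\bar\eta(z_l-z_j)\big|=o(1) \]
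for every $t$ in the block and every $j$ with $|z_j|\le k+1$. For $q<k$, \eqref{eq:weak} also gives
\[ c\sum_j\bar\eta^{*q}(z_j)\,\bar\eta(z_l-z_j)=\bar\eta^{*(q+1)}(z_l)+o(1), \]
uniformly in $l$. These statements are uniform because \eqref{eq:weak} holds along every sequence. Stochastic matrices do not increase $\ell^1$ errors, so induction on the number of factors yields
\[ \sum_j\big|W_{ij}-c\,\bar\eta^{*k}(z_j)\big|=o(1). \]

The density $\bar\eta$ is bounded and centered, with covariance $2\tau\veps^{-2}I$. By the local limit theorem for bounded densities and Scheff\'e's lemma, the $L^1$ distance between $\bar\eta^{*k}$ and the centered Gaussian with covariance $2\ell^2\veps^{-2}I$ tends to zero as $k\to\infty$. The mass of this Gaussian outside the ball of radius $k/2$ also tends to zero. Let $\gamma_k$ be the $L^1(\R^d)$ distance between $\bar\eta^{*k}$ and the probability density proportional to $G(\veps\,\cdot)$. It does not depend on $n$, and $\gamma_k\to0$.

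By \eqref{eq:weak} once more, the row $W_{i\cdot}$ is within $\gamma_k+o(1)$ in $\ell^1$ of the weights defining $f_m(y_i^{t_1})$. This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sampling}}
Near $p$, the manifold is a graph over $T_p\M$ with Jacobian $1+O(\veps^2)$, and $\rho=\rho(p)+O(\veps)$. So the integral of the test function in \eqref{eq:sampling} against $\veps^{-d}\nu$ is $\rho(p)\int_E\varphi+O(\veps)$. Here the constants depend on $R$. We also use that the $u$-neighborhood of the boundary of a convex subset of $B(0,R)$ has volume $O(u)$ for $u\le1$.

For (1), moving a point by $\delta_n$ changes the test function by $O(\delta_n/\veps)$, unless its rescaled projection lies within $\delta_n/\veps$ of $\partial E$. The exceptional points have $\nu$-measure $O(\veps^d\delta_n/\veps)$. Integrating against an optimal coupling gives the claim.

For (2), each summand is bounded and is nonzero with probability $O(\veps^d)$. Given $N>0$, Bernstein's inequality bounds the deviation of the normalized sum from its mean by $O(\sqrt{\log n/(n\veps^d)})$, outside an event of probability $n^{-N}$. Write ellipsoids as affine images of the unit ball. The parameters $(p,E,\varphi)$ then have a net of mesh $n^{-3}$ and polynomial cardinality. Since $\veps\ge1/n$, any test function differs from one in the net by $O(1/n)$, except at points whose rescaled projection is within $1/n$ of the boundary of the net ellipsoid. Apply Bernstein's inequality to the functions in the net and to the indicators of these exceptional sets. A union bound with $N$ large and the Borel--Cantelli lemma finish the proof. \qed

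\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show by induction that, for suitable parameters and all large $n$, the cloud is admissible whenever $t\tau\le S$. Part 1 propagates (A1), and Part 2 propagates (A2) and (A3).

At $t=0$ we have $v=0$ and $|r_j|\le\sigma\le\theta_0$, which is (A1). Since $\sigma=o(\veps)$, the ratio in (A2) lies in $[1/2,2]$. For (A3), let $g_i$ be the Euclidean form. If $j,l\in N_i$, then $x_j-x_l$ differs from $\veps(\zeta_j-\zeta_l)$ by at most $2\sigma+CR^2\veps^2$. So the initial error in (A3) is at most $CR^3b\veps^2$. We take $K_0:=2CR^3$, with this value of $C\ge1$.

From now on, the cloud is admissible at all times up to $t$, and $(t+1)\tau\le S$.

\subsection{Part 1}
Choose $k$ so that $\gamma_k\le1/16$ and $Ck^{-1/2}\le1/32$, where $C$ is the constant of Lemma \ref{lem:remainder}. Then take $K\ge32C_*$, with $C_*$ from the same lemma. For large $n$, the error in that lemma is at most $\theta_m/(8k)$.

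The matrices $w$ are stochastic and $|r_j^{mk}|\le\theta_m$. Hence the remainders stay below $9\theta_m/8$ throughout block $m$. This proves (A1) at time $t+1$, unless $t+1=(m+1)k$.

In that case, let $r_i'$ be the remainder computed with the function $v$ of block $m$. Iterating Lemma \ref{lem:remainder} gives
\[ \Big|r_i'-\sum_jW_{ij}r_j^{mk}\Big|\le\frac{\theta_m}8 . \]
Let $f_m$ be given by Lemma \ref{lem:mixing}. Passing to block $m+1$ adds $f_m$ to $v$, so
\[ |r_i^{t+1}|=|r_i'-f_m(y_i^{t+1})|\le\Big(\frac18+\gamma_k+o(1)\Big)\theta_m\le\frac{\theta_m}4\le\theta_{m+1}. \]
Thus (A1) holds at time $t+1$.

\subsection{Part 2}
For two indices $j,l$, write $\xi:=x_l-x_j$. Then
\begin{equation}\label{eq:dist}
|x_l'-x_j'|^2=|\xi|^2+2\xi\cdot h_l-2\xi\cdot h_j+|h_l-h_j|^2 .
\end{equation}
The key point is that $h_j$ lies in the range of $I-\hat P_j$. Therefore $\xi\cdot h_j=(I-\hat P_j)\xi\cdot h_j$, and only the normal part of $\xi$ enters.

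\emph{Step 1: arbitrary pairs.} By \eqref{eq:global} and \eqref{eq:step},
\[ |(I-\hat P_j)\xi|\le(C\kappa+C_*\omega)(|\xi|^2+\veps^2),\qquad |h_j|\le\tau(C\kappa+C_*\omega), \]
and likewise for $l$. By \eqref{eq:dist} and \eqref{eq:kappa}, one iteration therefore multiplies $|\xi|^2+\veps^2$ by a factor that differs from $1$ by at most
\begin{equation}\label{eq:factor}
\tau(C+C_*L^2\omega^2).
\end{equation}
Each of these numbers is $o(1)$, by \eqref{eq:basic}. Their sum over all times up to $t$ is at most $CS+o(1)$, by \eqref{eq:sums}. So (A2) holds at time $t+1$ as soon as $\Lambda\ge2e^{2(CS+1)}$. This requirement involves no other parameter.

\emph{Step 2: nearby pairs.} Let $j,l\in N_i$. Apply \eqref{eq:local} and \eqref{eq:step} with center $j$, and use $B_j=B_i+O(\omega)$:
\[ (I-\hat P_j)\xi=\tfrac12B_i(\xi,\xi)+O(\omega\veps^2),\qquad h_j=\tau H_i+O(\omega\veps^2). \]
The same formulas hold with $l$ in place of $j$ and $-\xi$ in place of $\xi$. In particular $|h_l-h_j|=O(\omega\veps^2)$. Inserting this in \eqref{eq:dist} gives
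\[ |x_l'-x_j'|^2=|\xi|^2-2\tau H_i\cdot B_i(\xi,\xi)+O\big(\tau\veps^2\omega(\kappa+\omega)\big). \]
By \eqref{eq:affine}, replacing $\xi$ with $\veps A(\zeta_l-\zeta_j)$ in the second term costs $O(\tau\veps^2\kappa^2\beta)=O(\tau\veps^2\kappa\omega)$. Accordingly, we define
\[ g_i'(\zeta):=g_i(\zeta)-2\tau H_i\cdot B_i(A\zeta,A\zeta). \]
Since $A^\top A\le2g_i$, we have $|g_i'(\zeta)-g_i(\zeta)|\le C\tau\kappa^2g_i(\zeta)$. The factor $C\tau\kappa^2$ is again bounded by an expression of the form \eqref{eq:factor}. As in Step 1, the eigenvalues of $g_i'$ therefore lie in $[\Lambda^{-1},\Lambda]$, for a $\Lambda$ that depends on no other parameter.

With this choice, the error in (A3) grows in one step by at most $C_*\veps^2\tau(\omega+L\omega^2)$. By \eqref{eq:sums}, its value at time $t+1$ is at most
\[ \Big(\frac{K_0}2+\frac{C_*}K+o(1)\Big)\beta\veps^2 . \]
This is at most $K_0\beta\veps^2$ if $K$ is large, which proves (A3) at time $t+1$.

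\subsection{Wrapping up}
We fix $\Lambda$ as in Part 2, then $k$ as in Part 1, then $K_0$. Finally we fix $K$ large enough for both parts, which is possible because no constant $C_*$ depends on $K$. The induction is complete. From here on constants may depend on all four parameters, so that $\beta=O(b)$ and $\omega(t)=O(\omega_n(t))$.

It remains to compare $x_i^t$ with $F(p_i,s)$. Let $Z(x,s):=F_s^{-1}(\Pi(x,s))\in\M\subset\R^D$. At points of $\M_s$ the differential $\nabla Z$ vanishes on the normal space. Since $Z(F(p,s),s)=p$ and $H$ is normal, $\partial_sZ$ vanishes there too.

We know that $|x_i-y_i|=O(b)$. By \eqref{eq:sigma} and \eqref{eq:step}, we also know that $\|\hat P_i-P(y_i,s)\|=O(b)$ and $|h_i|=O(b)$. As $\hat P_ih_i=0$, Taylor's formula gives
\[ |Z(x_i',s+\tau)-Z(x_i,s)|=O\big(b(|h_i|+\tau)\big)=O\big(b\tau(1+L\omega)\big). \]
By \eqref{eq:sums}, the sum of these increments is $O(b)$. Initially $|Z(x_i^0,0)-p_i|=O(\sigma)$. Hence $|Z(x_i^t,s)-p_i|=O(b)$, and so
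\[ |y_i^t-F(p_i,s)|=O(b). \]
Together with the bounds on $x_i-y_i$ and $\hat P_i-P(y_i,s)$, this proves (1).

For (2), (A1) places the cloud within $2\veps^2\omega$ of $\Sigma$. The second fundamental form of $\Sigma$ is bounded by $C\kappa\le C(1+L\omega)$. Finally, \eqref{eq:step} and \eqref{eq:sigma} give
\[ \Big|\frac{h_i}\tau-H(F(p_i,s),s)\Big|\le\Big|\frac{h_i}\tau-H_i\Big|+|H_i-H(y_i,s)|+O(b)=O(L\omega). \]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AS} L.~Ambrosio and H.~M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom., 43 (1996).

\bibitem{AMP} E.~Arias-Castro, D.~Mason, and B.~Pelletier, \emph{On the estimation of the gradient lines of a density and the consistency of the mean-shift algorithm}, J. Mach. Learn. Res., 17 (2016).

\bibitem{AQ} E.~Arias-Castro and W.~Qiao, \emph{Clustering by hill-climbing: consistency results}, arXiv:2202.09023.

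\bibitem{BL} G.~Bai and B.~Li, \emph{A new approach to the analysis of parametric finite element approximations to mean curvature flow}, Found. Comput. Math., 24 (2024).

\bibitem{BLMS} B.~Buet, G.~P. Leonardi, S.~Masnou, and A.~Sagueni, \emph{Approximate mean curvature flows of a general varifold, and their limit spacetime Brakke flow}, preprint (2025).

\bibitem{BR} B.~Buet and M.~Rumpf, \emph{Mean curvature motion of point cloud varifolds}, ESAIM Math. Model. Numer. Anal., 56 (2022).

\bibitem{CGL} J.~Calder, N.~Garc\'ia Trillos, and M.~Lewicka, \emph{Lipschitz regularity of graph Laplacians on random data clouds}, SIAM J. Math. Anal., 54 (2022).

\bibitem{Chen} T.-L. Chen, \emph{On the convergence and consistency of the blurring mean-shift process}, arXiv:1305.1040.

\bibitem{DM} J.~Digne and J.-M. Morel, \emph{Numerical analysis of differential operators on raw point clouds}, Numer. Math., 127 (2014).

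\bibitem{DMSL} J.~Digne, J.-M. Morel, C.~Mehdi Souzani, and C.~Lartigue, \emph{Scale space meshing of raw data point sets}, Comput. Graph. Forum, 30 (2011).

\bibitem{Fan} J.~Fan, \emph{Design-adaptive nonparametric regression}, J. Amer. Statist. Assoc., 87 (1992).

\bibitem{FMP} D.~Forkert, J.~Maas, and L.~Portinale, \emph{Evolutionary $\Gamma$-convergence of entropic gradient flow structures for Fokker--Planck equations in multiple dimensions}, SIAM J. Math. Anal., 54 (2022).

\bibitem{GT} N.~Garc\'ia Trillos, \emph{Gromov--Hausdorff limit of Wasserstein spaces on point clouds}, arXiv:1702.03464.

\bibitem{GPY} J.~Garnier, G.~Papanicolaou, and T.-W. Yang, \emph{Consensus convergence with stochastic effects}, arXiv:1508.07313.

\bibitem{GK} P.~Gladbach and E.~Kopfer, \emph{Stochastic homogenization of dynamical discrete optimal transport}, arXiv:2411.04157.

\bibitem{HM} M.~Hein and M.~Maier, \emph{Manifold denoising}, Advances in Neural Information Processing Systems, 19 (2006).

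\bibitem{KLL} B.~Kov\'acs, B.~Li, and C.~Lubich, \emph{A convergent evolving finite element algorithm for mean curvature flow of closed surfaces}, Numer. Math., 143 (2019).

\bibitem{LL} T.~Laux and J.~Lelmi, \emph{Large data limit of the MBO scheme for data clustering: convergence of the dynamics}, J. Mach. Learn. Res., 24 (2023).

\bibitem{WC} W.~Wang and M.~\'A. Carreira-Perpi\~n\'an, \emph{Manifold blurring mean shift algorithms for manifold denoising}, IEEE Conference on Computer Vision and Pattern Recognition (2010).

\bibitem{YT} R.~Yamasaki and T.~Tanaka, \emph{Convergence analysis of blurring mean shift}, arXiv:2402.15146.

\end{thebibliography}

\end{document}
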